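# Minimax Rates and the Effective Sample Size of Graph-Dependent Empirical Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best possible rate of uniform convergence for $\tau$-mixing data on an arbitrary finite graph. For every graph, every decay profile and every complexity exponent $p\ge2$, we bound the empirical process by an explicit combinatorial quantity. We then show that no estimator improves on this quantity, on any graph, by more than a constant factor. When the observations share a marginal law, it is minimax optimal to discard all but a well-separated set of nodes. The lower bounds rest on two constructions of dependent variables that are all large at once for the price of a single independent set. As consequences, the fractional chromatic number is the exact constant in the sub-Gaussian form of Janson's inequality on every graph, and we obtain a Glivenko–Cantelli criterion that is necessary and sufficient up to a logarithm. Trees and random regular graphs with the same neighborhood growth turn out to have polynomially different effective sample sizes.

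## 1 Introduction

Rates of uniform convergence govern the accuracy of M-estimators and of simultaneous inference. For observations on a network, the first thing to know is how many independent observations the sample is worth. Gao and Pouzo (2026) approach this question through a maximal inequality built from colorings and $\tau$-couplings, and take the inverse square of their bound as an effective sample size. An upper bound cannot tell whether a loss comes from the network or from the proof, and they point out that their graph factor may not be the sharpest one. The same question arises for the inequality of Janson (2004), which underlies much of the theory of graph-dependent data.

This paper answers the question on every graph. Let $\theta(r)$ bound the $\tau$-coefficient at distance $r$, and let $\alpha_r$ be the largest number of nodes at pairwise distance greater than $r$. Consider classes whose Talagrand functional $\gamma_p$ is at most one, so that $m$ independent observations give the rate $m^{-1/p}$. If the observations have a common marginal law, we show that

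$$
\text{minimax risk of estimating }(\mathbb Ef(Z_i))_{f\in\mathcal F}\text{ uniformly}\ \asymp\ \max_{r\ge0}\ \min\{\theta(r),\ \alpha_r^{-1/p}\}. \tag{1}
$$

The constants depend only on $p$. No growth, degree or symmetry condition is imposed. For the empirical process itself, with arbitrary marginals, we obtain an equally exact formula in which each node has its own radius.

The difficulty is that the lower bound must live on the given graph. The obvious construction gives a common shock to each cluster of nearby nodes. This only detects cliques, and in a random graph the cliques are far too small to explain the chromatic number. We instead construct laws under which all observations are large together with essentially the probability that the observations in one independent set are large. The first construction gives (1) without logarithmic loss. The second uses only fair signs and classes of nearly minimal size.

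The results are worst-case statements over classes of given complexity. Particular classes, or models with more structure, can converge faster. Section 6 gives examples, and identifies one case that we leave open.

**Related literature.** Janson (2004) bounds sums of locally dependent variables using fractional colorings. Extensions to suprema and to learning problems appear in Paulin (2012), Pelekis et al. (2017) and the survey of Zhang and Amini (2024). Gao and Pouzo (2026) allow dependence at all distances, and our upper bound uses their sequential coupling. Kojevnikov et al. (2021) and Sasaki and Zheng (2026) develop limit theory for network data, and Deb and Mukherjee (2024) study the trade-off between dependence and complexity in time series. We know of no earlier lower bound that matches a maximal inequality on an arbitrary prescribed graph.

Independence numbers enter two neighboring problems. Kandiros et al. (2026) use them to bound the design-based minimax risk of network experiments from below, where the randomness comes from the treatment assignment. Kocák et al. (2016) threshold a weighted graph to define an effective independence number for online learning. Our constructions are inspired by the extremal measure of Shearer (1985) for the local lemma and by its link with the hard-core model (Scott and Sokal, 2005). That measure makes an intersection of events as unlikely as possible, whereas ours make it likely.

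## 2 Setup

**Graph-dependent data.** Let $\mathfrak G$ be a graph on a set $N$ of $n\ge2$ nodes. Its shortest-path distance $d$ is infinite between components. A set of nodes is *$r$-separated* if its elements are at pairwise distance greater than $r$. Let $\alpha_r(U)$ be the largest size of an $r$-separated subset of $U$, and put $\alpha_r=\alpha_r(N)$. The fractional chromatic number $\chi_r^*$ is the least $K$ such that some random $r$-separated set contains each node with probability at least $1/K$.

The observations $(Z_i)_{i\in N}$ take values in a Polish space. The class $\mathcal F$ is countable, consists of integrable functions, and contains $0$. Write

$$
\mathbb P_nf=\frac1n\sum_{i\in N}f(Z_i),\qquad P_n^0f=\frac1n\sum_{i\in N}\mathbb Ef(Z_i),\qquad \|\nu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\nu f|.
$$

Given $\mathcal F$ and a family $\mathcal Q$ of laws for the data, the *minimax risk* is $\inf_{\widehat P}\sup_{Q\in\mathcal Q}\mathbb E_Q\|\widehat P-P_n^0\|_{\mathcal F}$. The infimum is over all estimators.

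**Function class and complexity.** Fix $p\in[2,\infty)$ and let $p'=p/(p-1)$. Constants $c_p,C_p>0$ depend only on $p$ and may change between lines. Define

$$
\|X\|_{(p)}=\inf\big\{\sigma\ge0:\ \log\mathbb Ee^{\lambda(X-\mathbb EX)}\le|\lambda\sigma|^{p'}\text{ for all }\lambda\in\mathbb R\big\}.
$$

By Hölder's inequality this is a seminorm. For $p=2$ it is the sub-Gaussian norm. Put $\rho_p(f,g)=\max_i\|f(Z_i)-g(Z_i)\|_{(p)}$. Hoeffding's lemma and the trivial bound on the exponent give $\rho_p(f,g)\le2\|f-g\|_\infty$.

For a pseudometric $\rho$, Talagrand's functional is

$$
\gamma_p(\mathcal F,\rho)=\inf\ \sup_{f\in\mathcal F}\ \sum_{l\ge0}2^{l/p}\operatorname{diam}_\rho A_l(f).
$$

The infimum runs over increasing sequences of partitions $\mathcal A_l$ with $|\mathcal A_0|=1$ and $|\mathcal A_l|\le2^{2^l}$, and $A_l(f)$ is the cell containing $f$. Keeping the partition trivial until singletons are allowed shows that, for finite classes,

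$$
\gamma_p(\mathcal F,\rho)\le C_p(\log|\mathcal F|)^{1/p}\operatorname{diam}_\rho\mathcal F. \tag{2}
$$

### 2.1 $\tau$-mixing on a graph

A *profile* is a nonincreasing function $\theta:\{0,1,\dots,\infty\}\to[0,\infty]$ with $\theta(0)=\infty$ and $\theta(\infty)=0$. Since no finite distance exceeds $n-1$, we set $\theta(r)=0$ for $r\ge n$.

**Definition 1.** The data are *$(\theta,q)$-mixing* for $\mathcal F$ if the following holds for all disjoint nonempty $A,B\subseteq N$ with $|B|\le q$. On an extension of the probability space there is a copy $Z_B'$ of $Z_B$, independent of $Z_A$, with

$$
\mathbb E\sup_{f\in\mathcal F}\sum_{i\in B}|f(Z_i)-f(Z_i')|\le|B|\,\theta(d(A,B)).
$$

This is the coupling form of the condition $\tau_{\mathcal F}(r,q)\le\theta(r)$ of Gao and Pouzo (2026). It is weakest for $q=1$ and strongest for $q=n$.

A graph $H$ is a *dependency graph* of a random vector if any two disjoint node sets with no edge between them index independent subvectors. Data with dependency graph $\mathfrak G$ are $(\theta,n)$-mixing for the *dependency profile* $\theta(1)=\infty$, $\theta(2)=0$. In all the laws constructed below, a zero coupling cost means exact independence.

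## 3 Extremal Dependent Processes

Suppose that events are indexed by the nodes of a dependency graph. The probability that they all occur is at most the product of their probabilities over any independent set. For rare events, this is essentially the only constraint.

**Proposition 1.** *Let $H$ be a graph with at most $n$ nodes, carrying weights $w_i\ge0$. Let $h(S)$ be the largest total weight of an independent subset of $S$. There is a $\{0,1\}$-valued vector $Y$ with dependency graph $H$ such that, for every node set $S$,*

$$
\mathbb P(Y_i=1\text{ for all }i\in S)=(2n)^{-|S|}e^{-h(S)}.
$$

*Proof.* See Appendix A.1.

Independence comes from the additivity of $h$ over nonadjacent sets. The prefactor makes the inclusion–exclusion formula nonnegative, and it is negligible when the weights are large. The second construction needs no rare events.

**Proposition 2.** *Let $H$ be a finite graph and $q\ge1$. Let $\mathcal T_q$ be the family of node sets, including the empty set, whose connected components have at most $q$ nodes. There is a $\{-1,1\}$-valued vector $\xi$ such that:*

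1. *$\mathbb P(\xi_i=1\text{ for all }i)\ge1/|\mathcal T_q|$;*
2. *if $|B|\le q$, then $\xi_B$ is uniform and independent of the signs at all nodes that are neither in $B$ nor adjacent to it.*

*Proof.* See Appendix A.1.

For $q=1$, choose an independent set $T$ uniformly at random. Put $-1$ on $T$, fair signs on the neighbors of $T$, and $+1$ elsewhere. Adding or removing a node flips its sign and disturbs only its neighbors, which gives the independence. When $T$ is empty, every sign is $+1$.

## 4 Maximal Inequality and Its Converse

Think of $a_i$ as the amount by which an overfitted function is biased at node $i$. Two nodes can share their biases only if the dependence allowed between them is at least as large as both.

**Definition 2.** For $a\in[0,\infty)^N$, the *conflict graph* $H_a$ has node set $\{i:a_i>0\}$. Distinct nodes $i,j$ are adjacent in it if $\theta(d(i,j))\ge\max\{a_i,a_j\}$. The vector $a$ is *admissible* if $\sum_{i\in I}a_i^p\le1$ for every independent set $I$ of $H_a$. Put

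$$
\mathsf R_p=\mathsf R_p(\mathfrak G,\theta)=\sup\Big\{\frac1n\sum_{i\in N}a_i:\ a\text{ admissible}\Big\}.
$$

**Theorem 1.** *For every graph $\mathfrak G$, every profile $\theta$ and every $p\ge2$, the following hold.*

1. *If the data are $(\theta,1)$-mixing for $\mathcal F$ and $\gamma_p(\mathcal F,\rho_p)\le1$, then*
$$
\mathbb E\|\mathbb P_n-P_n^0\|_{\mathcal F}\le C_p\,\mathsf R_p.
$$
2. *There are a finite class $\mathcal F$, bounded by one, and a finite family of laws with minimax risk at least $c_p\mathsf R_p$. Under each of these laws the data are $(\theta,n)$-mixing for $\mathcal F$ and $\gamma_p(\mathcal F,\rho_p)\le1$.*

*Proof.* See Appendix A.3.

The upper bound uses the weakest mixing condition and the lower bound satisfies the strongest. Larger blocks therefore bring no improvement, and neither does any other estimator. The number $\mathsf R_p^{-p}$ is the effective sample size. It equals $n$ for independent data and $1$ for a complete dependency graph. By scaling, the rate for classes with $\gamma_p\le\Gamma$ is $\Gamma\,\mathsf R_p(\mathfrak G,\theta/\Gamma)$.

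With a common marginal law, an estimator may ignore the crowded parts of the graph, and the formula simplifies. Let

$$
\mathsf M_p=\max_{r\ge0}\min\{\theta(r),\alpha_r^{-1/p}\},
$$

and let $r^*$ be the largest $r$ with $\theta(r)\ge\alpha_r^{-1/p}$.

**Theorem 2.** *Under the assumptions of Theorem 1(1), suppose the $Z_i$ are identically distributed. Then the sample average over a largest $r^*$-separated set has risk at most $C_p\mathsf M_p$. Conversely, Theorem 1(2) holds with $\mathsf M_p$ in place of $\mathsf R_p$ for laws under which the $Z_i$ are identically distributed.*

*Proof.* See Appendix A.3.

**Benchmark I: dependency graphs.** Here the constant can be found exactly. Call $X$ *$s$-sub-Gaussian* if $\mathbb Ee^{\lambda X}\le e^{\lambda^2s^2/2}$ for all $\lambda$. Let $\mathcal X$ be the set of vectors $x_i=\mathbb P(i\in I)>0$, where $I$ is a random independent set of $\mathfrak G$.

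**Corollary 1.** *For $s\in(0,\infty)^N$, let $v(s)$ be the least $v$ such that $\sum_iX_i$ is $\sqrt v$-sub-Gaussian whenever each $X_i$ is $s_i$-sub-Gaussian and $\mathfrak G$ is a dependency graph of $X$. Then*

$$
v(s)=\min_{x\in\mathcal X}\sum_{i\in N}\frac{s_i^2}{x_i},\qquad\qquad \sup_s\frac{v(s)}{\sum_is_i^2}=\chi_1^*.
$$

*For the dependency profile, $\mathsf R_2^{-2}=n^2/v(1,\dots,1)$.*

*Proof.* See Appendix A.4.

Janson's argument gives $v(s)\le\chi_1^*\sum_is_i^2$. The corollary shows that this constant cannot be lowered on any graph. For equal weights, the effective sample size is $n$ times the best harmonic mean of the inclusion probabilities, so a few hubs do little harm.

Shocks shared within cliques cannot give this result. By the inequality of Finner (1992), their constant is at most the clique number.

**Benchmark II: time series.** On a path, $\alpha_r=\lceil n/(r+1)\rceil$. Hence $\mathsf M_p\asymp n^{-\beta/(p\beta+1)}$ when $\theta(r)=r^{-\beta}$, and $\mathsf M_p\asymp(\log n/n)^{1/p}$ under geometric decay.

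The independent rate is not reached in either case, and this is general. In a connected graph, the balls of radius $\lfloor r/2\rfloor$ around the points of an $r$-separated set are disjoint, so $\alpha_r\le2n/r$ for $1\le r<n$. Thus $n^{1/p}\mathsf M_p\to\infty$ along any growing sequence of connected graphs, for every fixed profile that is positive at all finite distances. Under $\tau$-mixing of infinite range, a bound on $\gamma_2$ alone never gives the root-$n$ rate.

### 4.1 Geometric structure of graphs

The rate can be computed from packing and coloring numbers. Put

$$
\mathsf R_p^0=\max_{r\ge0}\ \max_{\varnothing\ne U\subseteq N}\ \frac{|U|}n\min\{\theta(r),\alpha_r(U)^{-1/p}\}.
$$

**Proposition 3.** *For every graph and profile:*

1. *$\mathsf M_p\le\mathsf R_p^0\le\mathsf R_p\le(3+\log_2n)\,\mathsf R_p^0$.*
2. *$\mathsf R_p\le(\chi_r^*/n)^{1/p}+\theta(r+1)$ for every $r\ge0$.*
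3. *If $\chi_r^*\le Kn/\alpha_r$ for all $r$, then $\mathsf R_p\le(1+K^{1/p})\,\mathsf M_p$.*

*Proof.* See Appendix A.4.

Part 2 is a fractional form, for singleton blocks and our complexity measure, of the coloring bound of Gao and Pouzo (2026). Part 3 holds with $K=1$ for vertex-transitive graphs.

On the $D$-dimensional discrete torus with $\theta(r)=r^{-\beta}$, this gives $\mathsf R_p\asymp n^{-\beta/(p\beta+D)}$. The directed dyadic dependency graph on $m$ units is vertex-transitive with $\alpha_1=\lfloor m/2\rfloor$. By parts 1 and 2, its effective sample size is exactly $\lfloor m/2\rfloor$.

## 5 Glivenko–Cantelli Results for Bounded Classes

The extremal class in Theorem 1 is very large, and it relies on rare events. We now show that the same graph quantities govern the basic problem of estimating $J$ bounded means simultaneously.

**Theorem 3.** *Let $U\subseteq N$ be nonempty, $r\ge0$, $q\ge1$, and let $\epsilon\in(0,\infty)$ satisfy $\epsilon\le\theta(r)$. Put $\alpha=\alpha_r(U)$, and suppose that*

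$$
\log J\ge q\,\alpha\log(e|U|/\alpha).
$$

*Then there are a class of $J$ nonzero functions, bounded by $\epsilon$, and a finite family of $(\theta,q)$-mixing laws with minimax risk at least $\epsilon|U|/(16n)$. If $U=N$, the observations are identically distributed under each law.*

*If $U$ contains no two sets of more than $q$ nodes at distance greater than $r$, then $J\ge(n+1)^{3q}$ suffices, and the laws are $(\theta,n)$-mixing.*

*Proof.* See Appendix A.5.

It follows that Theorems 1 and 2 survive, up to logarithms, when complexity is measured in the uniform norm. Their upper bounds apply because $\rho_p\le2\|\cdot\|_\infty$.

**Corollary 2.** *For every graph, profile and $q\ge1$, there are a class with $\gamma_p(\mathcal F,\|\cdot\|_\infty)\le1$ and a family of $(\theta,q)$-mixing laws with minimax risk at least*

$$
c_p\,q^{-1/p}(\log en)^{-1-1/p}\,\mathsf R_p.
$$

*With identically distributed observations, the same holds with the lower bound $c_p(q\log en)^{-1/p}\mathsf M_p$.*

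Next consider a sequence of graphs $\mathfrak G_n$, a fixed $q$, and a fixed profile with $\theta(r)\to0$. For $\eta\in(0,1)$ define

$$
\mathsf a_n(r,\eta)=\min\{\alpha_r(U):\ |U|\ge\eta n\}.
$$

**Corollary 3.** *Consider classes of $J_n\ge2$ nonzero functions bounded by one, and $(\theta,q)$-mixing data.*

1. *Suppose $\log J_n=o(\mathsf a_n(r,\eta))$ for every $\eta$ and every $r$ with $\theta(r)>0$. Then $\mathbb E\|\mathbb P_n-P_n^0\|_{\mathcal F}\to0$ uniformly over all such classes and laws.*
2. *Suppose that, for some such $r$ and $\eta$, the number $\mathsf a=\mathsf a_n(r,\eta)$ satisfies $\log J_n\ge q\,\mathsf a\log(en/\mathsf a)$ for infinitely many $n$. Then there are such classes for which no estimator is uniformly consistent.*

*Proofs.* See Appendix A.5.

For independent data the familiar condition is $\log J_n=o(n)$. On a network, $n$ is replaced by the smallest packing number of a positive fraction of the nodes.

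## 6 Examples

### 6.1 Two graphs with the same growth

**Proposition 4.** *Fix $\Delta\ge3$ and $b>0$. Let $\kappa=\log(\Delta-1)$ and $\theta(r)=e^{-br}$. With constants depending on $p,b,\Delta$:*

1. *On the complete $(\Delta-1)$-ary tree, $\mathsf R_p\asymp n^{-b/(pb+\kappa/2)}$.*
2. *On a uniformly random $\Delta$-regular graph, with probability tending to one,*
$$
n^{-b/(pb+\kappa)}(\log n)^{-1/p}\lesssim\mathsf R_p\lesssim n^{-b/(pb+\kappa)}.
$$

*Proof.* See Appendix B.

In both graphs the largest balls grow like $e^{\kappa r}$. For such growth, Gao and Pouzo (2026) obtain the effective sample size $n^{2b/(2b+\kappa)}$ under their complexity conditions. Over classes with bounded $\gamma_2$, this exponent is exact for random regular graphs and too small for trees. Neighborhood growth does not determine the effective sample size.

### 6.2 Dense random graphs

Let $\mathfrak G$ be an Erdős–Rényi graph with edge probability $1/2$, used as a dependency graph. With probability tending to one, $\alpha_1\asymp\log n$ and the chromatic number is of order $n/\log n$ (Bollobás, 1988). Proposition 3 gives an effective sample size of order $\log n$.

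A union bound also excludes two nonadjacent sets of more than $q=\lceil2\log_2n\rceil$ nodes. By Theorem 3, a class of $e^{O(\log^2n)}$ bounded functions defeats every estimator.

A single function behaves very differently. If $|X_i|\le1$, the covariance matrix is positive semidefinite, vanishes on nonedges and has trace at most $n$. By the definition of the number $\vartheta$ of Lovász (1979),

$$
\operatorname{Var}\Big(\sum_iX_i\Big)\le n\,\vartheta(\overline{\mathfrak G}). \tag{3}
$$

Here $\vartheta(\overline{\mathfrak G})\asymp\sqrt n$ (Juhász, 1982), so one mean converges at least at rate $n^{-1/4}$. A pointwise variance bound can therefore be a very poor guide to uniform convergence.

Inequality (3) also shows that the logarithm in Theorem 3 cannot be removed. Alon (1994) constructs graphs with $\alpha_1=2$ and $\vartheta(\overline{\mathfrak G})=O(n^{2/3})$. On these graphs, every class of $o(n^{1/3})$ functions bounded by one converges uniformly.

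### 6.3 A graph on which coloring is not optimal

Theorem 1 allows all block sizes, while Corollary 2 allows the uniform norm. The two features cannot be combined.

Let $k$ be prime. Take as nodes the $n=k^3$ pairs consisting of a point of $\mathbb F_k^2$ and a nonvertical line through it. Join two nodes if their points are distinct with the same first coordinate, or if their lines are distinct and parallel. This is the conflict graph of the algebraic CHSH game, whose connection with incidence bounds is due to Bavarian and Shor (2015).

**Proposition 5.** *This graph has $\alpha_1\le2\sqrt n$. If it is a dependency graph of centered variables with $|X_i|\le1$, then*

$$
\log\mathbb E\exp\Big(\frac\lambda n\sum_iX_i\Big)\le\lambda^2n^{-2/3}\qquad\text{for all }\lambda.
$$

*Proof.* See Appendix B.

By chaining, classes with $\gamma_2(\mathcal F,\|\cdot\|_\infty)\le1$ then converge at rate $n^{-1/3}$, although $\mathsf R_2\gtrsim n^{-1/4}$. For bounded variables on this graph, Janson's inequality is improved by a power of $n$. We have not determined the exact rate on an arbitrary graph when complexity is measured in the uniform norm and mixing holds for all block sizes.

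## A Appendix: Proofs of the Main Results

### A.1 Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Put $u(S)=(2n)^{-|S|}e^{-h(S)}$ and

$$
m(T)=\sum_{S\supseteq T}(-1)^{|S\setminus T|}u(S).
$$

Since $h$ is nondecreasing, $u(S)\le(2n)^{-|S\setminus T|}u(T)$ for $S\supseteq T$. Therefore

$$
m(T)\ge u(T)\Big[2-\Big(1+\frac1{2n}\Big)^n\Big]\ge(2-\sqrt e)\,u(T)>0.
$$

Möbius inversion gives $\sum_{T\supseteq S}m(T)=u(S)$. Since $u(\varnothing)=1$, $m$ is a probability distribution. Let $Y$ be the indicator vector of a set drawn from $m$. It has the stated probabilities.

Let $A$ and $B$ be disjoint and nonadjacent. For $S\subseteq A$ and $S'\subseteq B$ we have $h(S\cup S')=h(S)+h(S')$, hence $u(S\cup S')=u(S)u(S')$. The events $\{Y_i=1\text{ for all }i\in S\}$, $S\subseteq A$, form a $\pi$-system generating $\sigma(Y_A)$, and likewise for $B$. So $Y_A$ and $Y_B$ are independent. ∎

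*Proof of Proposition 2.* Write $\bar T$ for the union of $T$ and its neighbors. Choose $T$ uniformly from $\mathcal T_q$. Given $T$, put $\xi_i=1$ outside $\bar T$. On $\bar T$, choose the signs uniformly subject to $\prod_{i\in C}\xi_i=-1$ for each component $C$ of $T$. The choice $T=\varnothing$ proves part 1.

Fix a node set $S$. Call $T$ *active* if $S\cap\bar T$ is a union of components of $T$, and let $k(T)\ge0$ be their number. Then $\mathbb E[\prod_{i\in S}\xi_i\mid T]$ equals $(-1)^{k(T)}$ if $T$ is active, and zero otherwise. We claim that

$$
\mathbb E\prod_{i\in S}\xi_i=0\quad\text{whenever $S$ has a component $K$ with }|K|\le q. \tag{4}
$$

Let $T$ be active. Then either $K\cap\bar T=\varnothing$, or $K$ is a component of $T$. Indeed, a node of $K\cap\bar T$ lies in a component $C\subseteq S$ of $T$, and $C\subseteq K$ because $C$ is connected. Any node of $K$ adjacent to $C$ lies in $S\cap\bar T\subseteq T$, hence in $C$. Since $K$ is connected, $K=C$.

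The map $T\mapsto T\cup K$ is a bijection from the members of $\mathcal T_q$ with $K\cap\bar T=\varnothing$ to those having $K$ as a component. Because $S\cap\bar K=K$,

$$
S\cap\overline{T\cup K}=(S\cap\bar T)\cup K.
$$

Thus $T$ is active exactly when $T\cup K$ is, and in that case $k(T\cup K)=k(T)+1$. The contributions cancel in pairs, which proves (4).

Now let $|B|\le q$, and let $A$ be disjoint from $B$ and nonadjacent to it. If $\varnothing\ne S_1\subseteq B$ and $S_2\subseteq A$, then $S_1\cup S_2$ has a component inside $S_1$. By (4), the corresponding Fourier coefficient of the law of $\xi$ vanishes. Hence $\xi_B$ is uniform and independent of $\xi_A$. ∎

### A.2 Two lemmas

We use the generic chaining bound in the following form (Talagrand, 2014; Dirksen, 2015, Theorem 3.2). If $\mathbb P(|W_f-W_g|>u\rho(f,g))\le2e^{-u^p}$ for all $f,g\in\mathcal F$ and $u>0$, then $\mathbb E\sup_f|W_f-W_0|\le C_p\gamma_p(\mathcal F,\rho)$.

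**Lemma A.1.** *There is a constant $C_0$, depending only on $p$, with the following property. For $(\theta,1)$-mixing data, distinct nodes $i_1,\dots,i_m$ and weights $t_k>0$,*

$$
\mathbb E\sup_{f\in\mathcal F}\Big|\sum_kt_k\{f(Z_{i_k})-\mathbb Ef(Z_{i_k})\}\Big|\le C_0\|t\|_{p'}\gamma_p(\mathcal F,\rho_p)+\sum_{k\ge2}t_k\,\theta\big(d(i_k,\{i_1,\dots,i_{k-1}\})\big).
$$

*Proof.* We use the sequential coupling of Gao and Pouzo (2026). Let $Z^*_{i_1}=Z_{i_1}$. For $k\ge2$, apply Definition 1 with $A=\{i_1,\dots,i_{k-1}\}$ and $B=\{i_k\}$. Realize the copy $Z^*_{i_k}$ as a function of $Z_{i_1},\dots,Z_{i_k}$ and a fresh uniform variable.

This copy is independent of $Z_A$ and the earlier uniform variables jointly, and these determine the earlier copies. So the $Z^*_{i_k}$ are independent. Replacing the observations by their copies costs at most the last sum in the lemma.

Let $W_f=\sum_kt_k\{f(Z^*_{i_k})-\mathbb Ef(Z_{i_k})\}$ and $\sigma=\|t\|_{p'}\rho_p(f,g)$. Independence gives $\log\mathbb Ee^{\lambda(W_f-W_g)}\le|\lambda\sigma|^{p'}$. Markov's inequality with $|\lambda|\sigma=u^{p-1}$ yields $\mathbb P(|W_f-W_g|>2u\sigma)\le2e^{-u^p}$. The chaining bound completes the proof. ∎

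The second lemma is a standard mixture argument.

**Lemma A.2.** *Let $X\in\mathbb R^N$ be centered and finitely supported, with $\mathbb P(X=a)=\pi>0$ for some $a\ge0$. Let $J\ge1/\pi$. Under $Q_0$, let the $Z_i\in\mathbb R^J$ be the rows of an array whose $J$ columns are independent copies of $X$. Under $Q_j$, replace column $j$ by the constant vector $a$. For the class consisting of $0$ and the coordinate maps $f_1,\dots,f_J$, the minimax risk over $Q_0,\dots,Q_J$ is at least $\bar a/8$, where $\bar a=n^{-1}\sum_ia_i$.*

*Proof.* Let $M$ be the number of columns equal to $a$, and let $\bar Q=J^{-1}\sum_{j\ge1}Q_j$. Then $d\bar Q/dQ_0=M/(J\pi)$, and $M$ is binomial under $Q_0$. The total variation distance between $Q_0$ and $\bar Q$ is therefore at most $\frac12(J\pi)^{-1/2}\le\frac12$.

For an estimator $\widehat P$, let $E=\{\max_j|\widehat Pf_j|\ge\bar a/2\}$. Under $Q_0$ all targets vanish, so the loss is at least $\bar a/2$ on $E$. Under $Q_j$ we have $P_n^0f_j=\bar a$, so the loss is at least $\bar a/2$ on $E^c$. Since $Q_0(E)+\bar Q(E^c)\ge1/2$, one of the laws gives a loss of at least $\bar a/2$ with probability at least $1/4$. ∎

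### A.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1(1).* By monotone convergence we may take $\mathcal F$ finite. Let $\hat f\in\mathcal F$ and $\hat s\in\{-1,1\}$ maximize $s(\mathbb P_n-P_n^0)f$. With $P_i$ the law of $Z_i$, put

$$
\mu_i=\mathbb E\big[\hat s\,\{\hat f(Z_i)-P_i\hat f\}\big],\qquad a_i=\frac{\max\{\mu_i,0\}}{C_0+1}.
$$

Then $\mathbb E\|\mathbb P_n-P_n^0\|_{\mathcal F}=n^{-1}\sum_i\mu_i\le(C_0+1)\bar a$. It suffices to show that $a$ is admissible.

Let $I$ be a nonempty independent set of $H_a$, listed in nondecreasing order of $a_i$. If $j$ precedes $i$, then

$$
\theta(d(i,j))<\max\{a_i,a_j\}=a_i.
$$

So the coupling cost at $i$ in Lemma A.1 is at most $a_i$. Apply the lemma with $t_i=a_i^{p-1}$, and write $\Sigma=\sum_{i\in I}a_i^p$. Since $\|t\|_{p'}=\Sigma^{1/p'}$,

$$
(C_0+1)\Sigma=\sum_{i\in I}t_i\mu_i\le C_0\Sigma^{1/p'}+\Sigma.
$$

As $p'>1$, this forces $\Sigma\le1$. ∎

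*Proof of Theorem 1(2).* Choose an admissible $a$ with $\bar a\ge\mathsf R_p/2$. Singletons are independent sets, so $a_i\le1$.

**Construction.** Define $t>0$ by $t^p=n\log(4n)$. Apply Proposition 1 to $H_a$ with $w_i=(ta_i)^p$. Admissibility gives $h(S)\le t^p$ for every $S$. Let the $\varepsilon_i$ be independent fair signs, independent of $Y$. Put $X_i=a_i\varepsilon_iY_i$ if $a_i>0$, and $X_i=0$ otherwise. Then

$$
\mathbb P(X=a)\ge2^{-n}(2n)^{-n}e^{-t^p}=e^{-2t^p}.
$$

Apply Lemma A.2 with $J=\lceil e^{2t^p}\rceil$. The minimax risk is at least $\bar a/8$.

**Complexity.** Fix $i$ with $a_i>0$ and put $y=ta_i$. Since $\mathbb P(Y_i=1)\le e^{-y^p}$,

$$
\mathbb Ee^{\lambda tX_i}\le1+e^{-y^p}(\cosh\lambda y-1).
$$

For $|\lambda|\le1$, use $\cosh\lambda y-1\le\lambda^2e^y$ and $y-y^p\le1$. The right side is then at most $1+e\lambda^2$. For $|\lambda|\ge1$, Young's inequality $|\lambda|y\le y^p+|\lambda|^{p'}$ bounds it by $1+\exp(|\lambda|^{p'})$. In both cases $\log\mathbb Ee^{\lambda tX_i}\le e|\lambda|^{p'}$, so $\|X_i\|_{(p)}\le e/t$.

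A constant has seminorm zero. Hence the class has $\rho_p$-diameter at most $2e/t$ under each of $Q_0,\dots,Q_J$. Since $\log(J+1)\le3t^p$, inequality (2) gives $\gamma_p(\mathcal F,\rho_p)\le K_p$ for a constant $K_p\ge2$.

**Mixing.** Fix any of these laws and disjoint nonempty sets $A,B$. Put $\delta=\theta(d(A,B))$ and $B^+=\{i\in B:a_i>\delta\}$. For $i\in B^+$ and $j\in A$ we have $\theta(d(i,j))\le\delta<a_i$. So $H_a$ has no edge between $B^+$ and $A$. The columns are independent, and therefore $Z_{B^+}$ is independent of $Z_A$.

Keep $Z_{B^+}$, and redraw $Z_{B\setminus B^+}$ from its conditional law given $Z_{B^+}$, using fresh randomness. The result $Z_B'$ is a copy of $Z_B$ that is independent of $Z_A$. At each $i\in B\setminus B^+$, every coordinate changes by at most $2a_i\le2\delta$. The coupling cost is at most $2|B|\delta$.

Finally, divide the class by $K_p$. The data are then $(\theta,n)$-mixing, $\gamma_p\le1$, and the minimax risk is at least $\mathsf R_p/(16K_p)$. ∎

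*Proof of Theorem 2.* The definition of $r^*$ gives

$$
\alpha_{r^*}^{-1/p}\le\mathsf M_p\qquad\text{and}\qquad\theta(r^*+1)\le\mathsf M_p. \tag{5}
$$

Apply Lemma A.1 to a largest $r^*$-separated set, with all weights equal to $1/\alpha_{r^*}$. The risk is at most $C_0\alpha_{r^*}^{-1/p}+\theta(r^*+1)\le(C_0+1)\mathsf M_p$.

For the converse, let $r$ attain $\mathsf M_p$ and take $a_i=\mathsf M_p$ for all $i$. Nodes within distance $r$ are adjacent in $H_a$. Its independent sets thus have at most $\alpha_r$ elements, and $a$ is admissible. In the construction above all weights $w_i$ are now equal, so the $Z_i$ are identically distributed under each law. ∎

### A.4 Proofs of Corollary 1 and Proposition 3

*Proof of Corollary 1.* Let $I$ be a random independent set with inclusion probabilities $x$, drawn independently of $X$. Then $\sum_iX_i=\mathbb E_I\sum_{i\in I}X_i/x_i$. Hölder's inequality and independence within $I$ give

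$$
\log\mathbb Ee^{\lambda\sum_iX_i}\le\mathbb E_I\,\frac{\lambda^2}2\sum_{i\in I}\frac{s_i^2}{x_i^2}=\frac{\lambda^2}2\sum_i\frac{s_i^2}{x_i}.
$$

For the reverse bound, let $a\ge0$ satisfy $\sum_{i\in I}a_i^2\le1$ for all independent sets $I$. Apply Proposition 1 to $\mathfrak G$ with $w_i=t^2a_i^2/2$, and put $X_i=s_i\,ta_i\varepsilon_iY_i$. The odd moments of $X_i$ vanish. For $k\ge1$,

$$
\mathbb E(X_i/s_i)^{2k}\le\sup_{y\ge0}y^{2k}e^{-y^2/2}=(2k/e)^k\le(2k-1)!!.
$$

The last inequality holds because $\sum_{j\le k}\log(2j-1)\ge\int_0^k\log(2y)\,dy$, by concavity. Comparison with the Gaussian moments shows that $X_i$ is $s_i$-sub-Gaussian.

By construction and Chernoff's bound,

$$
(4n)^{-n}e^{-t^2/2}\le\mathbb P\Big(\sum_iX_i\ge t\sum_is_ia_i\Big)\le\exp\Big(-\frac{t^2(\sum_is_ia_i)^2}{2v(s)}\Big).
$$

Letting $t\to\infty$ gives $v(s)\ge(\sum_is_ia_i)^2$.

The constraints on $a$ are convex and strictly feasible. Lagrange duality therefore gives

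$$
\max_a\sum_is_ia_i=\min_{y\ge0}\Big\{\sum_Iy_I+\sum_i\frac{s_i^2}{4\sum_{I\ni i}y_I}\Big\}=\min_{x\in\mathcal X}\Big(\sum_i\frac{s_i^2}{x_i}\Big)^{1/2}.
$$

For the last step, write $y$ as a multiple of a probability distribution and optimize over the multiple. This proves the formula for $v(s)$. Taking $s=(1,\dots,1)$ gives the formula for $\mathsf R_2$.

Finally, the Cauchy–Schwarz inequality gives $\sup_sv(s)/\sum_is_i^2=\max_a\sum_ia_i^2$. In the variables $a_i^2$, this is the dual linear program of fractional coloring, whose value is $\chi_1^*$. ∎

*Proof of Proposition 3.* (1) Given $r$ and $U$, let $a_i=\min\{\theta(r),\alpha_r(U)^{-1/p}\}$ on $U$ and $a_i=0$ elsewhere. The independent sets of $H_a$ are $r$-separated, so $a$ is admissible. Hence $\mathsf R_p^0\le\mathsf R_p$. Taking $U=N$ gives $\mathsf M_p\le\mathsf R_p^0$.

Now let $a$ be any admissible vector. For $l\ge0$, put $U_l=\{i:2^{-l-1}<a_i\le2^{-l}\}$, and let $r$ be the largest radius with $\theta(r)\ge2^{-l-1}$. The $r$-separated subsets of $U_l$ are independent in $H_a$. If $U_l$ is nonempty, it follows that $\alpha_r(U_l)^{-1/p}\ge2^{-l-1}$, and hence $\sum_{i\in U_l}a_i\le2n\mathsf R_p^0$.

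Sum over $l<L=\lceil p^{-1}\log_2n\rceil$. The remaining nodes have $a_i\le n^{-1/p}$, which is at most $\mathsf R_p^0$ by the choice $r=0$, $U=N$. Thus $\bar a\le(2L+1)\mathsf R_p^0\le(3+\log_2n)\mathsf R_p^0$.

(2) Let $a$ be admissible and $U=\{i:a_i>\theta(r+1)\}$. If $I$ is $r$-separated, then $I\cap U$ is independent in $H_a$. Averaging over a random set $I$ that attains $\chi_r^*$ gives $\sum_{i\in U}a_i^p\le\chi_r^*$. By Hölder's inequality, $\bar a\le(\chi_r^*/n)^{1/p}+\theta(r+1)$.

(3) Apply part 2 at $r=r^*$ and use (5). ∎

### A.5 Proofs for Section 5

*Proof of Theorem 3.* Let $H$ be the graph on $U$ that joins nodes at distance at most $r$, and take $\xi$ from Proposition 2. A member of $\mathcal T_q$ has at most $\alpha$ components, and hence at most $q\alpha$ nodes. With $z=\alpha/|U|\le1$,

$$
|\mathcal T_q|\le\sum_{j\le q\alpha}\binom{|U|}j\le z^{-q\alpha}(1+z)^{|U|}\le(e|U|/\alpha)^{q\alpha}\le J.
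$$

Put $X_i=\epsilon\xi_i/2$ on $U$ and $X_i=0$ elsewhere. Apply Lemma A.2 with $a=(\epsilon/2)\mathbf 1_U$, on the sample space $\{-\epsilon/2,0,\epsilon/2\}^J$. The minimax risk is at least $\epsilon|U|/(16n)$. If $U=N$, the marginals agree under each law.

To check mixing, let $|B|\le q$. If $d(A,B)>r$, then $Z_A$ and $Z_B$ are independent by Proposition 2. Otherwise an independent copy of $Z_B$ costs at most $\epsilon|B|\le|B|\,\theta(d(A,B))$.

Now assume the additional condition on $U$. If $d(A,B)>r$, then one of $A\cap U$ and $B\cap U$ has at most $q$ nodes. So $Z_A$ and $Z_B$ are independent whatever the size of $B$.

Moreover, every $T\in\mathcal T_q$ has at most $3q$ nodes. Otherwise, collect components of $T$ until their union first has more than $q$ nodes. That union has at most $2q$ nodes, so the rest of $T$ also has more than $q$, contrary to the condition. Hence $|\mathcal T_q|\le(n+1)^{3q}$. ∎

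*Proof of Corollary 2.* Let $(r,U)$ attain $\mathsf R_p^0$, and put $\alpha=\alpha_r(U)$. Apply Theorem 3 with

$$
J=\lceil(en)^{q\alpha}\rceil,\qquad\epsilon=c_p(q\log en)^{-1/p}\min\{\theta(r),\alpha^{-1/p}\}.
$$

By (2), $\gamma_p(\mathcal F,\|\cdot\|_\infty)\le1$ if $c_p$ is small enough. The minimax risk is at least $c_p(q\log en)^{-1/p}\mathsf R_p^0$, and Proposition 3(1) gives the first claim. For the second, take $U=N$ and a radius attaining $\mathsf M_p$. ∎

*Proof of Corollary 3.* For part 1, fix $\eta$. Let $r$ be the largest radius with $\theta(r)>\eta$, and put $\mathsf a=\mathsf a_n(r,\eta)$. Remove $r$-separated sets of size $\mathsf a$ one at a time until fewer than $\eta n$ nodes remain. Apply Lemma A.1 with $p=2$, together with (2), to each removed set. This gives

$$
\mathbb E\|\mathbb P_n-P_n^0\|_{\mathcal F}\le C\sqrt{\log(J_n+1)/\mathsf a}+\theta(r+1)+2\eta.
$$

The limit superior is at most $3\eta$, and $\eta$ is arbitrary.

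For part 2, apply Theorem 3 to a set attaining $\mathsf a_n(r,\eta)$, with $\epsilon=\min\{1,\theta(r)\}$. By the proof of Lemma A.2, every estimator errs by at least $\epsilon\eta/4$ with probability at least $1/4$ under one of the laws. ∎

## B Appendix for Section 6

*Proof of Proposition 4.* (1) Put $k=\Delta-1$ and color the nodes greedily in order of depth. From a given node, any node of no greater depth within distance $r$ is reached by going up $j$ steps and then down at most $\min\{j,r-j\}$ steps. Hence

$$
\chi_r^*\le\sum_{j=0}^r2k^{\min\{j,r-j\}}\lesssim e^{\kappa r/2}.
$$

Let $U$ be the set of leaves, so that $|U|\ge n/2$. Leaves with a common ancestor $\lfloor r/2\rfloor$ levels up are within distance $r$. Thus $\alpha_r(U)\lesssim ne^{-\kappa r/2}$ whenever $r/2$ is at most the depth of the tree. For large $n$ this condition holds at $r=\lfloor\log n/(pb+\kappa/2)\rfloor$. Proposition 3(1) and (2) at this radius give the result.

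(2) Let $r=2s+1$ be an odd integer within distance one of $\log n/(pb+\kappa)$. Balls of radius $r$ have at most $3e^{\kappa r}$ nodes. Greedy coloring and Proposition 3(2) give the upper bound.

For the lower bound we use the configuration model. Events that hold there with probability tending to one do so in the uniform model as well (Bollobás, 1980).

Explore from a node by pairing all half-edges at nodes within distance $s-1$ of it. Call the node *good* if this produces a tree. A given node fails to be good with probability $O(e^{2\kappa s}/n)=o(1)$. So the set $U$ of good nodes has at least $n/2$ elements with probability tending to one. The tree of a good node has $h=\Delta(\Delta-1)^s$ unpaired half-edges, all at depth $s$.

Fix $2m$ nodes, split them into two groups of $m$, and explore from each. If they form an $r$-separated subset of $U$, then their trees are disjoint. Moreover, none of the $mh$ free half-edges of the first group can be paired with one of the $mh$ free half-edges of the second, since this would create a path of length $r$.

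Pair the free half-edges of the first group one at a time. This takes at least $mh/2$ steps. Until the second group is hit, each step hits it with conditional probability at least $mh/(\Delta n)$. The probability of never hitting it is at most $\exp\{-m^2h^2/(2\Delta n)\}$.

Take $m=\lceil5\Delta n\log n/h^2\rceil$ and a union bound over the at most $n^{2m}$ choices of nodes. With probability tending to one,

$$
\alpha_r(U)<2m\lesssim ne^{-\kappa r}\log n.
$$

Proposition 3(1) gives the lower bound. ∎

*Proof of Proposition 5.* An independent set involves at most $k$ points and at most $k$ lines. Let $n_\ell$ count those points that lie on the line $\ell$. Two points lie on at most one line, so $\sum_\ell n_\ell(n_\ell-1)\le k^2$. By the Cauchy–Schwarz inequality, the set has at most $\sum_\ell n_\ell\le k+k^{3/2}\le2\sqrt n$ elements.

Label a node $(x,y,m)$, where $(x,y)$ is its point and $m$ is its slope. Let $\bar X_m$ be the average of the variables with slope $m$, and let $\bar X$ be the overall average. The $k$ nodes belonging to one line are pairwise nonadjacent, so their variables are independent. Apply Hoeffding's lemma on each line, and then convexity over the $k$ lines of slope $m$. This gives $\mathbb Ee^{u\bar X_m}\le e^{u^2/(2k)}$ for all real $u$.

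For $g:\mathbb F_k\to\mathbb F_k$, put $\bar X_m^g=k^{-1}\sum_xX_{(x,g(x),m)}$. Let $g$ be uniformly random and independent of $X$. Hoeffding's lemma, applied conditionally on $X$, gives

$$
\mathbb E\,\mathbb E_g\,e^{u\bar X_m^g}\le e^{u^2/(2k)}\,\mathbb Ee^{u\bar X_m}\le e^{u^2/k}.
$$

For fixed $g$, the sets $\{(x,g(x),m):x\in\mathbb F_k\}$ with different slopes have no edges between them. So the variables $\bar X_m^g$, $m\in\mathbb F_k$, are independent. Also $\bar X=\mathbb E_g\,k^{-1}\sum_m\bar X_m^g$. Hölder's inequality followed by Jensen's inequality now yields

$$
\log\mathbb Ee^{\lambda\bar X}\le\mathbb E_g\sum_m\log\mathbb Ee^{(\lambda/k)\bar X_m^g}\le\sum_m\log\mathbb E_g\mathbb Ee^{(\lambda/k)\bar X_m^g}\le\frac{\lambda^2}{k^2}.
$$

Since $k^2=n^{2/3}$, this is the stated bound. ∎
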